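\documentclass[11pt]{amsart}

\usepackage[unicode]{hyperref}
\usepackage{amssymb}

\newcommand\n{\mathbf n}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\I{\mathrm i}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A Short Proof of the Index Bounds for Self-Shrinking Tori]{A Short Proof of the Index Bounds for Rotationally Symmetric Self-Shrinking Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, self-shrinkers, Morse index}
\subjclass[2020]{53E10}

\begin{document}

\begin{abstract}
  Self-shrinkers model the singularities of mean curvature flow, and the index of a self-shrinker counts the independent directions in which it is unstable. Berchenko-Kogan bounded the index of a rotationally symmetric self-shrinking torus from above and below in terms of its entropy and its radii.

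  We give a short proof of these bounds, in both their coarse and their fine form, with the same constants. Completing a square in the second variation places the Morse index between the numbers of points in two explicit subsets of $\Z^2$, and the bounds follow by counting. The only tools are calculus and Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}
A surface moving by mean curvature flow loses area as quickly as it can, and a closed one cannot do so forever without forming a singularity. By the work of Huisken \cite{h90}, the models for these singularities are \emph{self-shrinkers}, surfaces that the flow merely rescales. The sphere and the cylinder are the familiar examples. Angenent \cite{a92} found an embedded self-shrinking torus of revolution, and recent preprints \cite{d26,pw26} show that it is the only one. If self-intersections are allowed, there are infinitely many \cite{dk17}.

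Self-shrinkers are the critical points of a Gaussian-weighted area $F$, whose value at a self-shrinker is called its \emph{entropy}. One can therefore measure their instability by a Morse index. Translations and the dilation always give unstable directions, but they only move the singularity in space and time. We leave these four directions out of the count and call what remains the \emph{index}.

Colding and Minicozzi \cite{cm12} showed that the round sphere is the only closed embedded self-shrinker of index zero. Liu \cite{l16} showed that a rotationally symmetric torus has index at least three, and Impera, Rimoldi, and Savo \cite{irs20} gave a lower bound in terms of the genus. Berchenko-Kogan \cite{bk20a} proved two-sided bounds for rotationally symmetric tori, and he later found numerically that the Angenent torus has index five \cite{bk20b}. His upper bound is an ingredient in the uniform index bound of Ma, Muhammad, and M{\o}ller \cite{mmm22}.

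\subsection{Main result} Our purpose is to give a short proof of the following theorem. The same argument gives the finer bounds of \cite[Theorem 4.5]{bk20a}, which appear below as Theorem \ref{thm:fine}.

\begin{theorem}[{\cite[Theorem 1.1]{bk20a}}]\label{thm:coarse}
  Suppose that $\Sigma$ is an immersed self-shrinking torus of revolution in $\R^3$, with entropy $F(\Sigma)$ and index $i(\Sigma)$. Write $r_{\min}$ for its distance from the axis, and set $R=\max_\Sigma\abs x$. Then
  \begin{equation*}
    \frac{3\sqrt{2e}}\pi F(\Sigma)-7<i(\Sigma)<\frac2\pi\frac{F(\Sigma)}{r_{\min}}e^{R^2/4}\left(3+\frac1{r_{\min}}+2R\right)+2R-1.
  \end{equation*}
\end{theorem}

The only earlier proof we know of is the one in \cite{bk20a}, and it has two halves. The first half views the cross-section of $\Sigma$ as a geodesic in a conformally changed half-plane, computes the curvature of that metric, and matches the second variation of length with the second variation of $F$. This yields a formula for Liu's Fourier components of the stability operator. The second half estimates the spectrum of each component, derives the fine bounds, and then weakens them mode by mode, keeping track of an exceptional case.

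We replace the first half by differentiating the weight twice and completing a square. No auxiliary metric, geodesic, or second Hessian is involved. We replace the second half by one inequality, $\#S_-\le i(\Sigma)+4\le\#S_+$, for two explicit sets $S_\pm\subset\Z^2$. Theorem \ref{thm:coarse} then holds because $S_-$ contains three segments and $S_+$ fits in a rectangle with one row lengthened. This deduction bypasses the fine bounds and has no exceptional case.

The route is shorter, but several of its ideas come from earlier work. Separating the angular variable is due to Liu \cite{l16}. The weighted arclength, the rescaled variation $\sigma f$, and the comparison with constant potentials are due to Berchenko-Kogan, and our Theorem \ref{thm:square} is the quadratic form version of \cite[Theorem 3.7]{bk20a}. Our Proposition \ref{prop:weight} is equivalent to the surface case of \cite[Proposition 7.1]{bk20a}, a direct computation that is used there to estimate least eigenvalues and plays no part in the index bounds. Completing the square is the classical device of Legendre and Jacobi. We use none of these results without proof.

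\subsection{Outline of this paper} Section \ref{sec:preliminaries} fixes definitions and coordinates. The proof occupies Section \ref{sec:square}, where we complete the square, and Section \ref{sec:bounds}, where we count lattice points. Section \ref{sec:future} mentions two remaining questions.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Self-shrinkers and their index}
We follow the conventions of \cite{cm12}. Let $\Sigma\subset\R^3$ be a closed immersed surface with unit normal $\n$, second fundamental form $A$, and mean curvature $H=\operatorname{div}_\Sigma\n$. It is a \emph{self-shrinker} if $H=\frac12\langle x,\n\rangle$. In that case its entropy is
\begin{equation*}
  F=F(\Sigma)=\frac1{4\pi}\int_\Sigma e^{-\abs x^2/4},
\end{equation*}
and the second variation of this integral in the direction $f\n$ is
\begin{equation}\label{eq:Q}
  Q(f)=\frac1{4\pi}\int_\Sigma\left(\abs{\nabla f}^2-\left(\abs A^2+\tfrac12\right)f^2\right)e^{-\abs x^2/4}.
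\end{equation}

\begin{definition}
  The \emph{Morse index} of $\Sigma$ is the largest dimension of a space of smooth real functions on which $Q$ is negative definite. Equivalently, it is the number of negative eigenvalues of the operator associated with $Q$. The \emph{index} $i(\Sigma)$ is the Morse index minus four, the four accounting for the translations and the dilation.
\end{definition}

\subsection{Rotationally symmetric tori}
From now on, $\Sigma$ is a self-shrinker obtained by rotating an immersed closed curve $\gamma=(r,z)$ in the half-plane $r>0$ about the $z$-axis. Let $s$ be Euclidean arclength along $\gamma$, let primes denote $d/ds$, and let $\theta$ be the angle of rotation. The metric of $\Sigma$ is $ds^2+r^2\,d\theta^2$.

Take $\n=(z',-r')$ and define $\kappa$ by $\gamma''=-\kappa\n$. The principal curvatures of $\Sigma$ are $\kappa$ and $z'/r$, so
\begin{equation}\label{eq:shrinker}
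  \kappa+\frac{z'}r=\frac12\langle\gamma,\n\rangle,\qquad\abs A^2=\kappa^2+\frac{z'^2}{r^2}.
\end{equation}

\begin{definition}
  The \emph{weight} is the function $\sigma=\frac12re^{-\abs\gamma^2/4}$.
\end{definition}
The measure in \eqref{eq:Q}, including the factor $\frac1{4\pi}e^{-\abs x^2/4}$, is $\frac1{2\pi}\sigma\,ds\,d\theta$. In particular, $F=\int_\gamma\sigma\,ds$.

\section{A simple formula for the second variation}\label{sec:square}
The self-shrinker equation enters the proof only through the following identity.

\begin{proposition}\label{prop:weight}
  We have $\abs A^2+\frac12=(\log\sigma)''+1+\frac1{r^2}$.
\end{proposition}
\begin{proof}
  Differentiate $(\log\sigma)'=\frac{r'}r-\frac12\langle\gamma,\gamma'\rangle$. Since $\gamma''=-\kappa\n$, and in particular $r''=-\kappa z'$, we get
  \begin{equation*}
    (\log\sigma)''=\kappa\left(\frac12\langle\gamma,\n\rangle-\frac{z'}r\right)-\frac{r'^2}{r^2}-\frac12=\kappa^2-\frac{1-z'^2}{r^2}-\frac12=\abs A^2-\frac1{r^2}-\frac12,
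  \end{equation*}
  where we used \eqref{eq:shrinker} and $r'^2+z'^2=1$.
\end{proof}

\begin{definition}
  Reparametrize $\gamma$ by $t=\frac{2\pi}F\int_0^s\sigma\,ds$, which runs once around $\R/2\pi\Z$. For $k\in\Z$, set
  \begin{equation*}
    \rho=\frac{ds}{dt}=\frac F{2\pi\sigma},\qquad V_k=\rho^2\left(1+\frac{1-k^2}{r^2}\right).
  \end{equation*}
\end{definition}

\begin{theorem}\label{thm:square}
  Given a smooth function $f$ on $\Sigma$, let $\eta=\sigma f$, and write $\eta=\sum_{k\in\Z}\eta_k(t)e^{\I k\theta}$. Then
  \begin{equation*}
    Q(f)=\frac{2\pi}F\sum_{k\in\Z}\int_0^{2\pi}\left(\abs{\partial_t\eta_k}^2-V_k\abs{\eta_k}^2\right)dt.
  \end{equation*}
\end{theorem}
\begin{proof}
  By Proposition \ref{prop:weight},
  \begin{equation*}
    Q(f)=\frac1{2\pi}\iint\left((\partial_sf)^2-(\log\sigma)''f^2+\frac{(\partial_\theta f)^2-f^2}{r^2}-f^2\right)\sigma\,ds\,d\theta.
  \end{equation*}
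  The first two terms form a square, up to a derivative that integrates to zero:
  \begin{equation*}
    \left((\partial_sf)^2-(\log\sigma)''f^2\right)\sigma=\sigma^{-1}\bigl(\partial_s(\sigma f)\bigr)^2-\partial_s(\sigma'f^2).
  \end{equation*}
  Substituting $f=\eta/\sigma$, $\partial_s=\rho^{-1}\partial_t$, and $\sigma^{-1}ds=\frac{2\pi}F\rho^2\,dt$, we obtain
  \begin{equation*}
    Q(f)=\frac1F\iint\left((\partial_t\eta)^2+\rho^2\left(\frac{(\partial_\theta\eta)^2-\eta^2}{r^2}-\eta^2\right)\right)dt\,d\theta.
  \end{equation*}
  Now apply Parseval's identity in $\theta$.
\end{proof}

\section{Index bounds}\label{sec:bounds}
We first bound the index by numbers of lattice points. Counting the points exactly gives the fine bounds, and counting them roughly gives Theorem \ref{thm:coarse}. The two counts are independent of each other.

\subsection{Lattice points}
\begin{definition}
  Let
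  \begin{align*}
    S_+&=\{(j,k)\in\Z^2\mid j^2<V_k\text{ somewhere on }\gamma\},\\
    S_-&=\{(j,k)\in S_+\mid j^2\le V_k\text{ everywhere on }\gamma\}.
  \end{align*}
  By \emph{row $k$} of either set, we mean its points with second coordinate $k$.
\end{definition}
Both sets are symmetric under $j\mapsto-j$ and under $k\mapsto-k$. They are finite, since each $V_k$ is bounded and $V_k<0$ for large $\abs k$.

\begin{theorem}\label{thm:lattice}
  We have $\#S_-\le i(\Sigma)+4\le\#S_+$.
\end{theorem}
\begin{proof}
  Expand $\eta=\sigma f=\sum c_{jk}e^{\I(jt+k\theta)}$, so that
  \begin{equation*}
    \int\abs{\eta_k}^2dt=2\pi\sum_j\abs{c_{jk}}^2,\qquad\int\abs{\partial_t\eta_k}^2dt=2\pi\sum_jj^2\abs{c_{jk}}^2.
  \end{equation*}
  Because $S_\pm$ are symmetric, the real functions whose coefficients vanish on $S_+$ form a space of codimension $\#S_+$, and those whose coefficients vanish off $S_-$ form a space of dimension $\#S_-$.

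  On the first space, every frequency $j$ occurring in $\eta_k$ has $j^2\ge\max V_k$. Hence $\int\abs{\partial_t\eta_k}^2\ge\int V_k\abs{\eta_k}^2$, and $Q\ge0$ by Theorem \ref{thm:square}. A space on which $Q$ is negative definite meets this one only in zero, so it has dimension at most $\#S_+$.

  On the second space, each nonzero $\eta_k$ is a trigonometric polynomial whose degree $J$ satisfies $(J,k)\in S_-$. Hence
  \begin{equation*}
    \int\abs{\partial_t\eta_k}^2dt\le J^2\int\abs{\eta_k}^2dt<\int V_k\abs{\eta_k}^2dt,
  \end{equation*}
  where the last inequality is strict because $J^2<V_k$ on an interval and $\eta_k$ has finitely many zeros. By Theorem \ref{thm:square}, $Q$ is negative definite on this space.
\end{proof}

\subsection{Fine index bounds}
Let $r_{\max}=\max_\gamma r$. We have $\min V_k\ge0$ exactly when $k^2\le1+r_{\min}^2$, and we then set $a_k=\sqrt{\min V_k}$. We have $\max V_k>0$ exactly when $k^2<1+r_{\max}^2$, and we then set $b_k=\sqrt{\max V_k}$.

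\begin{theorem}[{\cite[Theorem 4.5]{bk20a}}]\label{thm:fine}
  The index satisfies
  \begin{align*}
    i(\Sigma)&\le2\lceil b_0\rceil-5+\sum_{1\le k<\sqrt{1+r_{\max}^2}}\left(4\lceil b_k\rceil-2\right),\\
    i(\Sigma)&\ge2\lfloor a_0\rfloor-3-\varepsilon+\sum_{1\le k\le\sqrt{1+r_{\min}^2}}\left(4\lfloor a_k\rfloor+2\right).
  \end{align*}
  Here $\varepsilon=0$ unless $\sqrt{V_k}$ is a constant integer for some $k\ge0$. In that case, $\varepsilon=2$ if $k=0$, and $\varepsilon=4$ if $k>0$.
\end{theorem}
\begin{proof}
  Row $k$ of $S_+$ is empty if $k^2\ge1+r_{\max}^2$, and otherwise consists of the $2\lceil b_k\rceil-1$ points with $\abs j<b_k$. If $k^2\le1+r_{\min}^2$, then row $k$ of $S_-$ consists of the $2\lfloor a_k\rfloor+1$ points with $\abs j\le a_k$, except that $j=\pm a_k$ must be removed when $\sqrt{V_k}$ is a constant integer. This happens for at most one $k\ge0$. Otherwise, subtracting two constant $V_k$ would show that $\rho/r$ is constant, and then so would be $\rho$ and $r$, which is impossible on a closed immersed curve. Add up the rows and apply Theorem \ref{thm:lattice}.
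\end{proof}

\subsection{Coarse index bounds}
\begin{proof}[Proof of Theorem \ref{thm:coarse}]
  The maximum of $\frac12re^{-r^2/4}$ is $1/\sqrt{2e}$, so $\frac12r_{\min}e^{-R^2/4}\le\sigma\le1/\sqrt{2e}$. That is,
  \begin{equation*}
    \alpha\le2\rho\le\beta,\qquad\text{where}\quad\alpha=\frac{\sqrt{2e}}\pi F,\quad\beta=\frac2\pi\frac F{r_{\min}}e^{R^2/4}.
  \end{equation*}
  An open interval of length $c$ contains at least $c-1$ and fewer than $c+1$ integers. A closed one contains more than $c-1$.

  Since $V_{\pm1}=\rho^2$ and $V_0>\rho^2$, the set $S_-$ contains $(j,\pm1)$ for $\abs j<\alpha/2$ and $(j,0)$ for $\abs j\le\alpha/2$. Thus
  \begin{equation*}
    \#S_->3(\alpha-1).
  \end{equation*}

  If $(j,k)\in S_+$, then $V_k>0$ somewhere, so $\abs k<\sqrt{1+R^2}<1+R$. This leaves fewer than $2R+3$ rows. For $k\neq0$, we have $V_k\le\rho^2$, so $\abs j<\beta/2$, and the row has fewer than $\beta+1$ points. For $k=0$, we have $\sqrt{V_0}\le\rho(1+1/r_{\min})$, so the row has fewer than $\beta+1+\beta/r_{\min}$ points. Thus
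  \begin{equation*}
    \#S_+<(2R+3)(\beta+1)+\frac\beta{r_{\min}}.
  \end{equation*}
  Subtracting four, we conclude from Theorem \ref{thm:lattice} that
  \begin{equation*}
    3\alpha-7<i(\Sigma)<\beta\left(3+\frac1{r_{\min}}+2R\right)+2R-1.\qedhere
  \end{equation*}
\end{proof}

\section{Future work}\label{sec:future}
\subsection{Other surfaces of revolution} Berchenko-Kogan \cite[Section 8.1]{bk20a} asks for similar bounds on immersed spheres, planes, and cylinders. Theorem \ref{thm:square} holds on these surfaces, with the same proof, for variations with compact support away from the axis. However, $V_0$ is unbounded there, so $S_+$ is infinite, and an upper bound would need a separate treatment of the ends of the cross-section.

\subsection{Tori without rotational symmetry} Palasek \cite{p26} recently constructed an embedded self-shrinking torus that is not a surface of revolution. He found its Morse index by transferring $Q$ to a flat torus and carrying out a rigorous computer calculation. It would be interesting to have a substitute for Proposition \ref{prop:weight} that gives explicit bounds for such tori by hand.

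\begin{thebibliography}{99}

\bibitem{a92}
S.~B. Angenent, \emph{Shrinking doughnuts}, Nonlinear Diffusion Equations and Their Equilibrium States, 3, Birkh\"auser, Boston, 1992, 21--38.

\bibitem{bk20a}
Y.~Berchenko-Kogan, \emph{Bounds on the index of rotationally symmetric self-shrinking tori}, arXiv:2004.06217.

\bibitem{bk20b}
Y.~Berchenko-Kogan, \emph{Numerically computing the index of mean curvature flow self-shrinkers}, arXiv:2007.06094.

\bibitem{cm12}
T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

\bibitem{dk17}
G.~Drugan and S.~J. Kleene, \emph{Immersed self-shrinkers}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7213--7250.

\bibitem{d26}
X.~Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in $\R^3$}, arXiv:2612.01802.

\bibitem{h90}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

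\bibitem{irs20}
D.~Impera, M.~Rimoldi, and A.~Savo, \emph{Index and first Betti number of $f$-minimal hypersurfaces and self-shrinkers}, Rev. Mat. Iberoam. \textbf{36} (2020), 817--840.

\bibitem{l16}
Z.~H. Liu, \emph{The index of shrinkers of the mean curvature flow}, arXiv:1603.06539.

\bibitem{mmm22}
J.~M.~S. Ma, A.~Muhammad, and N.~M. M{\o}ller, \emph{Entropy bounds, compactness and finiteness theorems for embedded self-shrinkers with rotational symmetry}, arXiv:2202.08641.

\bibitem{p26}
S.~Palasek, \emph{A shrinking torus without rotational symmetry}, arXiv:2611.41789.

\bibitem{pw26}
O.~Perdomo and G.~Wei, \emph{Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.

\end{thebibliography}

\end{document}
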